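\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\dv}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Large solutions of the compressible primitive equations]{Global large solutions of the three-dimensional compressible primitive equations with large barotropic volume viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three-dimensional compressible primitive equations in a periodic layer, with a volume viscosity $\nu$ acting on the vertical mean of the velocity. For arbitrary $H^2$ data without vacuum, we prove that the strong solution is global if $\nu$ is large enough. Neither the velocity nor the variations of the density are assumed to be small. For every $\nu\geq0$, hence also for the usual model, we show that a strong solution persists as long as its density stays bounded and bounded away from zero. Finally, letting $\nu\to\infty$, we obtain the global well-posedness for large data of a variable density version of the incompressible primitive equations.
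\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the following system of compressible primitive equations in the layer $\Omega=\T^2\times(0,1)$:
\begin{equation}\label{CPE}
\begin{aligned}
&\rho_t+\dv(\rho v)+\partial_z(\rho w)=0,\qquad \partial_z\rho=0,\\
&\rho\,(v_t+v\cdot\nabla v+w\,v_z)+\nabla P(\rho)=\cL v+\nu\nabla\dv\bar v,\\
&w=0\ \text{ and }\ v_z=0\ \text{ at }\ z=0,1.
\end{aligned}
\end{equation}
The unknowns are the density $\rho>0$, the horizontal velocity $v\in\R^2$ and the vertical velocity $w$. The operators $\nabla$, $\dv$ and $\Delta$ act on the horizontal variable $x\in\T^2=\R^2/\mathbb Z^2$ only, and
$$\cL v:=\mu\Delta v+\lambda\nabla\dv v+\kappa v_{zz},\qquad \bar v:=\int_0^1v\,dz.$$
We assume throughout that
\begin{equation}\label{hyp}
\mu,\kappa>0,\qquad 0\leq\lambda\leq6\mu,\qquad\nu\geq0,\qquad P\in C^2(0,\infty),\qquad P'>0.
\end{equation}
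This covers the value $\lambda=\mu/3$ given by Stokes' hypothesis. The initial data satisfy
\begin{equation}\label{data}
\rho_0\in H^2(\T^2),\quad\min\rho_0>0,\qquad v_0\in H^2(\Omega),\quad\partial_zv_0|_{z=0,1}=0.
\end{equation}

We split $v$ into its barotropic and baroclinic parts:
$$u:=\bar v,\qquad b:=v-u,\qquad B:=\int_0^zb\,dz'.$$
The mass equation and the boundary condition on $w$ then amount to
\begin{equation}\label{mass}
\rho_t+\dv(\rho u)=0,\qquad\rho w=-\dv(\rho B).
\end{equation}
Thus $w$ costs one derivative of the velocity \emph{and} one derivative of the density. Let $E_T$ be the space of those $v\in C([0,T];H^2)\cap L^2(0,T;H^3)$ such that $v_t\in L^2(0,T;H^1)$ and $v_z|_{z=0,1}=0$. A \emph{strong solution} on $[0,T]$ is a solution with $0<\rho\in C([0,T];H^2)$, $v\in E_T$, and $w$ given by \eqref{mass}.

For $\nu=0$, \eqref{CPE} is the model without gravity studied by Liu and Titi \cite{LT-loc,LT-Mach}. The term $\nu\nabla\dv\bar v$ resists changes in the volume of vertical columns, since $\dv\bar v=\int_0^1(\dv v+w_z)\,dz$. On flows that do not depend on $z$ it is the ordinary volume viscosity. A damping of this kind is used in weather models under the name of external mode filter \cite{WRF}.

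\smallbreak
The incompressible primitive equations, whose analysis goes back to Lions, Temam and Wang \cite{LTW}, are globally well posed for large data in dimension three, by the theorem of Cao and Titi \cite{CT} (see also \cite{Ko,KZ}). Much less is known in the compressible case. Global weak solutions have been constructed for degenerate viscosities \cite{LT-weak,WDJ}, and local strong solutions in \cite{LT-loc,HIRZ}. Strong solutions are known to be global near an equilibrium \cite{HIRZ,Zo}, and for well-prepared data at small Mach number when $\mu/3<\lambda<4\mu$ \cite{LT-Mach}. In these global results the density is almost constant in the horizontal directions. Large data were recently treated in \cite{CPE2D}, with a single horizontal variable. We know of no global regularity theorem for general large data in dimension three.

Such a theorem has to overcome two obstacles. The first is that \eqref{CPE} contains the planar compressible Navier--Stokes system. For that system an upper bound on the density prevents blow-up \cite{SZ}, but the bound is known for large data only under additional assumptions: for instance a volume viscosity that grows with the density \cite{VK,HL}, or one that is constant and large, as in the works of Danchin and Mucha \cite{DM-Adv,DM-Tun,DM-rip}. The second obstacle is specific to \eqref{CPE}. Since $w$ contains $\nabla\rho$, it is not clear that pointwise bounds on $\rho$ give any control on the regularity of $v$. This leads to two questions:
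\begin{itemize}
\item Can a singularity form while the density stays bounded and away from zero?
\item Does a viscosity acting on the two-dimensional field $\bar v$ alone suffice to make every three-dimensional flow global?
\end{itemize}

Our main result answers the second one.

\begin{thm}\label{th:global}
Assume \eqref{hyp} and \eqref{data}. There exists $\nu_0$, depending only on $\mu,\lambda,\kappa,P$, on $\min\rho_0$, $\max\rho_0$ and on $\|\rho_0\|_{H^2}+\|v_0\|_{H^2}$, such that for all $\nu\geq\nu_0$ System \eqref{CPE} has a unique global strong solution. Moreover,
$$\tfrac12\min\rho_0\leq\rho(t,x)\leq2\max\rho_0\qquad\text{for all }(t,x)\in\R_+\times\T^2.$$
\end{thm}

No condition is imposed on $\dv\bar v_0$, and $\nu_0$ does not depend on a time horizon. The answer to the first question is negative, with or without the additional viscosity.

\begin{thm}\label{th:crit}
Assume \eqref{hyp} and \eqref{data}, the value $\nu=0$ being allowed. Then \eqref{CPE} has a unique maximal strong solution. If its lifespan $T^*$ is finite, then
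$$\sup_{t<T^*}\bigl(\|\rho(t)\|_{L^\infty}+\|\rho(t)^{-1}\|_{L^\infty}\bigr)=\infty.$$
\end{thm}

We do not prove global regularity for $\nu=0$, which would include the planar Navier--Stokes problem with fixed constant viscosities. Nor do we treat the case where $\lambda$ is large instead of $\nu$.

Both theorems apply to an isothermal atmosphere with gravity if the viscosities are suitably stratified. Indeed, for $P=\rho$ and $\partial_zP=-\rho$ one has $\rho=\xi(t,x)e^{-z}$. Suppose that the horizontal viscosities are proportional to $e^{-z}$, that the vertical one is proportional to $e^z$, and that $\bar v$ is the mass-weighted mean. Then the change of variable $z\mapsto(1-e^{-z})/(1-e^{-1})$, as in \cite{EN,HIRZ}, gives \eqref{CPE} for $\xi$.

\smallbreak
When $\nu\to\infty$ one expects $\dv\bar v\to0$, and hence the limit system
\begin{equation}\label{IPE}
\begin{aligned}
&\rho_t+\dv(\rho v)+\partial_z(\rho w)=0,\qquad\dv\bar v=0,\qquad\partial_z\rho=\partial_zq=0,\\
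&\rho\,(v_t+v\cdot\nabla v+w\,v_z)+\nabla q=\cL v,
\end{aligned}
\end{equation}
with the same boundary conditions. For constant density these are the incompressible primitive equations. Strong solutions of \eqref{IPE} are defined as above, with $q\in L^2(0,T;H^2(\T^2))$ determined up to a function of time.

\begin{thm}\label{th:limit}
Assume \eqref{hyp}, \eqref{data} and $\dv\bar v_0=0$. Then \eqref{IPE} has a unique global strong solution $(\rho,v)$. The solutions $(\rho_\nu,v_\nu)$ of Theorem \ref{th:global} with the same data satisfy, for every $T>0$,
$$\sup_{t\leq T}\bigl(\|\rho_\nu-\rho\|_{L^2}^2+\|v_\nu-v\|_{L^2}^2\bigr)+\int_0^T\|v_\nu-v\|_{H^1}^2\,dt\leq C_T\,\nu^{-1},$$
with $C_T$ independent of $\nu$.
\end{thm}

Let us describe the proofs. The estimates of $b$ in $L^4$ and of $b_z$ in $L^2$ follow the scheme of Cao and Titi \cite{CT}, and require no derivative of $\rho$. To go further we use Hoff's method \cite{Ho}, based on the effective viscous flux and on the material derivative. We differentiate along $u$ rather than along the true velocity; the flow of $u$ was used for the local and small data theory in \cite{HIRZ}. The remaining convection operator $\rho b\cdot\nabla+\rho w\partial_z$ is a skew-symmetric operator in divergence form with coefficient $\rho B$. The main point is that this structure is \emph{exactly} preserved by differentiation along $u$, see \eqref{Lie}. This gives a bound on the acceleration that involves neither $\nabla\rho$ nor $\nu$, except through its initial value.

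From \cite{DM-Tun,DM-rip} we take the bootstrap in which a large volume viscosity keeps the density in a prescribed range. A new difficulty arises here: the flux contains a singular integral of $\rho\,\overline{b\otimes b}$, so its supremum is not controlled by pointwise bounds on $\rho$. We estimate it by $\log\|\nabla\rho\|_{L^4}$. Thanks to the exponential decay of $b$, the total effect on $\log\rho$ over all times is $O(\nu^{-1/6})$.

\smallbreak
We close the introduction with notation and some standard inequalities. We write $D=(\nabla,\partial_z)$, sum over repeated indices in $\{1,2\}$, and denote by $\langle f\rangle$ the mean over $\T^2$. The $L^p$ norm is $\|\cdot\|_p$, and $\|\cdot\|_{p,r}$ is the norm of $L^p(\T^2;L^r(0,1))$. The planar Gagliardo--Nirenberg inequalities, applied to $x\mapsto\|f(x,\cdot)\|_{L^2(0,1)}$, give $\|f\|_{p,2}\leq C_p\|f\|_{H^1}$ for $p<\infty$, and
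\begin{equation}\label{GN}
\begin{gathered}
\|f\|_{4,2}^2\lesssim\|f\|_2(\|f\|_2+\|\nabla f\|_2),\qquad
\|f\|_{6,2}^3\lesssim\|f\|_{4,2}^2\|f\|_{H^1},\\
\|f\|_{\infty,2}^2\lesssim\|f\|_{4,2}(\|f\|_{4,2}+\|\nabla f\|_{4,2}).
\end{gathered}
\end{equation}
For vector fields on $\T^2$, the expression $Q(a,a'):=\dv a\,\dv a'-\partial_ia_j\,\partial_ja'_i$ is a sum of two Jacobians. For $f$ with zero mean on $\T^2$, interpolation and the Hardy space estimate of \cite{CLMS} give
\begin{equation}\label{BMO}
\|f\|_4^2\lesssim\|f\|_2\|f\|_{BMO},\qquad
\Bigl|\int fQ(a,a')\Bigr|\lesssim\|f\|_{BMO}\|\nabla a\|_2\|\nabla a'\|_2.
\end{equation}
(See \cite{De,HL} for the use of the latter in planar compressible flows.) Finally, let $S$ be a Fourier multiplier on $\T^2$ whose symbol is smooth off the origin and homogeneous of degree zero. Then $S$ is bounded on $BMO$ and on $L^p$, $1<p<\infty$. Splitting at frequency $\Lambda^2$ yields the logarithmic inequalities of \cite{BW,BKM}: for all $\Lambda\geq e$,
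\begin{align}
\|f\|_\infty&\lesssim\sqrt{\log\Lambda}\,\|f\|_{H^1(\T^2)}+\Lambda^{-1}\|\nabla f\|_4,\label{log1}\\
\|Sf\|_\infty&\lesssim(\log\Lambda)\,\|f\|_\infty+\Lambda^{-1}\|\nabla f\|_4.\label{log2}
\end{align}

\section{Energy estimates}\label{s:energy}

In Sections \ref{s:energy} to \ref{s:material} we consider a strong solution on $[0,T]$ such that
\begin{equation}\label{range}
0<\rho_*\leq\rho\leq\rho^*\quad\text{on }[0,T]\times\T^2.
\end{equation}
The constants $c$, $C$, and those hidden in $\lesssim$, depend only on $\mu,\lambda,\kappa,P,\rho_*,\rho^*$ and $\|\rho_0\|_{H^2}+\|v_0\|_{H^2}$. \emph{They depend neither on $\nu$ nor on $T$.} Inequalities at a fixed time hold for almost every time.

We set $\dot f:=f_t+u\cdot\nabla f$. This derivative commutes with $\partial_z$ and with vertical integration, and $\frac d{dt}\int\rho f=\int\rho\dot f$. For a horizontal field $A$ vanishing at $z=0,1$, put
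\begin{equation}\label{N}
\cN(A,f):=\partial_z(\rho A\cdot\nabla f)-\partial_j(\rho A_jf_z)=\rho A_z\cdot\nabla f-\dv(\rho A)f_z.
\end{equation}
The first expression shows that $\int\cN(A,f)=0$ and $\int\cN(A,f)\cdot f=0$. We also introduce
\begin{gather*}
\theta:=\dv u,\qquad\omega:=\partial_1u_2-\partial_2u_1,\qquad R:=\overline{b\otimes b},\qquad\Pi:=\nu\theta,\\
\sigma:=\mu+\lambda+\nu,\qquad F:=\sigma\theta-P+\langle P\rangle.
\end{gather*}
By \eqref{mass}, the momentum equation, its vertical mean, and the difference of the two read
\begin{align}
&\rho\dot v+\cN(B,v)+\nabla P=\cL v+\nabla\Pi,\label{eqv}\\
&\rho\dot u+\dv(\rho R)=\nabla F+\mu\nabla^\perp\omega,\label{equ}\\
&\rho\dot b+\cN(B,b)+\rho b\cdot\nabla u-\dv(\rho R)=\cL b.\label{eqb}
\end{align}
Define
$$M:=\int|b|^2|Db|^2,\qquad g:=\|Dv\|_2^2+M+\|Db_z\|_2^2.$$
The component of $b$ in any fixed direction vanishes somewhere on each vertical segment. Hence $\sup_z|b|^2\leq2\int_0^1|b||b_z|\,dz$, and so
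\begin{equation}\label{Poinc}
\|b\|_4^4\leq4M,\qquad\bigl\||b|^2\bigr\|_{H^1}^2\lesssim M.
\end{equation}

\begin{prop}\label{p:energy}
There is $\alpha\in(0,1/2]$, with the same dependence as $C$, such that
\begin{equation}\label{E1}
\sup_{[0,T]}\bigl(\|v\|_2+\|b\|_4+\|b_z\|_2\bigr)+\int_0^T\bigl(g+e^{4\alpha t}M\bigr)\,dt\leq C.
\end{equation}
Furthermore,
\begin{equation}\label{E2}
g\lesssim1+\|\dot b\|_2^2+\|\nabla v\|_2^2,\qquad
\|b_z\|_{4,2}^4+\|\nabla v\|_{2,\infty}^2\lesssim g.
\end{equation}
\end{prop}

\begin{proof}
Testing \eqref{eqv} with $v$ gives
$$\frac d{dt}\int\Bigl(\frac12\rho|v|^2+\rho\int_1^\rho\frac{P(s)}{s^2}\,ds\Bigr)+\min(\mu,\kappa)\|Dv\|_2^2\leq0.$$
This bounds $\|v\|_2$ and $\int_0^T\|Dv\|_2^2\,dt$.

Next we test \eqref{eqb} with $|b|^2b$. The term $\cN(B,b)$ contributes $\frac14\int\cN(B,|b|^4)=0$. To examine the viscous term at a given point, rotate the horizontal frame so that $b_2=0$ there, and put $s_1=\partial_1b_1$, $s_2=\partial_2b_2$. The integrand is at least $|b|^2$ times
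$$(\mu+\lambda)(3s_1^2+s_2^2)+4\lambda s_1s_2+\mu|\partial_1b_2|^2+\mu|\partial_2b_1|^2+\kappa|b_z|^2.$$
This form is positive definite, because \eqref{hyp} implies $4\lambda^2<3(\mu+\lambda)^2$. For the two other terms, \eqref{GN} and \eqref{Poinc} give
\begin{align*}
\int|\nabla u||b|^4+\int|R||b|^2|\nabla b|
&\leq\|\nabla u\|_2\bigl\||b|^2\bigr\|_{4,2}^2+\|b\|_{6,2}^3\sqrt M\\
&\lesssim\|Dv\|_2\|b\|_4^2\sqrt M.
\end{align*}
Therefore
\begin{equation}\label{L4}
\int\rho\,\dot b\cdot|b|^2b+cM\leq C\|Dv\|_2^2\|b\|_4^4.
\end{equation}
The first term equals $\frac14\frac d{dt}\int\rho|b|^4$. By \eqref{Poinc} and Gronwall's lemma, $\|b\|_4$ and $\int_0^Te^{4\alpha t}M\,dt$ are bounded if $\alpha$ is small.

Then we test \eqref{eqb} with $-b_{zz}$. The term $\dv(\rho R)$ drops out, as it does not depend on $z$. Integrating by parts,
\begin{align*}
\Bigl|\int\cN(B,b)\cdot b_{zz}\Bigr|&=\Bigl|\int\rho(b\cdot\nabla b)\cdot b_{zz}-\int\rho(b\cdot\nabla b_z)\cdot b_z\Bigr|\lesssim\sqrt M\,\|Db_z\|_2,\\
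\Bigl|\int\rho(b\cdot\nabla u)\cdot b_{zz}\Bigr|&=\Bigl|\int\rho(b_z\cdot\nabla u)\cdot b_z\Bigr|\lesssim\|\nabla u\|_2\|b_z\|_2\|Db_z\|_2.
\end{align*}
Consequently,
\begin{equation}\label{bz}
-\int\rho\,\dot b\cdot b_{zz}+c\|Db_z\|_2^2\leq CM+C\|\nabla u\|_2^2\|b_z\|_2^2.
\end{equation}
The first term equals $\frac12\frac d{dt}\int\rho|b_z|^2$, and \eqref{E1} follows.

To prove \eqref{E2}, we use \eqref{L4} and \eqref{bz} at a fixed time. By \eqref{Poinc} and Sobolev embedding, $\|b\|_6^3\leq\|b\|_4^{3/2}\|b\|_{12}^{3/2}\lesssim M^{3/8}$. Hence
$$M\lesssim\|\dot b\|_2M^{3/8}+\|Dv\|_2^2,\qquad\|Db_z\|_2^2\lesssim\|\dot b\|_2^2+M+\|\nabla u\|_2^2.$$
Since $\|v_z\|_2\leq C$, Young's inequality gives the first part of \eqref{E2}. The second part follows from \eqref{GN} and $\|\nabla v\|_{2,\infty}\leq\|\nabla u\|_2+\|\nabla b_z\|_2$.
\end{proof}

\section{Elliptic estimates with a merely bounded density}\label{s:elliptic}

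We now treat \eqref{equ} and \eqref{eqb} as elliptic systems at a fixed time. Set
$$Y:=1+\|\dot v\|_2^2+\|\nabla v\|_2^4,\qquad\beta:=\|b\|_{\infty,2}^2.$$
Then $|R|\leq\beta$ and $|B|^2\leq\beta$, while $g\lesssim Y$ by \eqref{E2}.

\begin{prop}\label{p:elliptic}
We have
\begin{gather}
\beta^2\lesssim\min\bigl(Y,\,g\sqrt Y\bigr),\label{beta}\\
\|F\|_{BMO}+\|\Pi\|_{BMO}+\|\nabla u\|_{BMO}\lesssim\sqrt Y,\label{FBMO}\\
\|Dv\|_{4,2}^4+\nu\|\theta\|_4^4\lesssim gY.\label{Dv4}
\end{gather}
\end{prop}

\begin{proof}
Using the first form of $\cN$ in \eqref{N}, we write \eqref{eqb} as
\begin{equation}\label{ell}
-\cL b=\dv G+f,
\end{equation}
where
$$G_{ij}:=\rho\,(B_j\partial_zb_i+R_{ij}),\qquad f:=-\rho\,(\dot b+b\cdot\nabla v+B\cdot\nabla b_z).$$
Both $G$ and $f$ have zero vertical mean. On each vertical segment, $\|G\|_{L^2_z}\lesssim\|b\|_{L^2_z}\|b_z\|_{L^2_z}\leq\|b_z\|_{L^2_z}^2$. Hence Proposition \ref{p:energy} gives
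\begin{equation}\label{Gf}
\|G\|_{4,2}^4\lesssim\beta^2g,\qquad\|G\|_2^2\lesssim\min(\beta,g),\qquad\|f+\rho\dot b\|_2^2\lesssim\beta g.
\end{equation}

On the mode $e^{i\xi\cdot x}\cos(\pi nz)$, $n\geq1$, the operator $-\cL$ acts as the matrix
$$A_n(\xi)=(\mu|\xi|^2+\kappa\pi^2n^2)\,{\rm Id}+\lambda\,\xi\otimes\xi.$$
By homogeneity in $(\xi,n)$, the symbols $m_n(\xi)=\xi_j\xi_kA_n(\xi)^{-1}$ satisfy $|\partial_\xi^\gamma m_n|\leq C_\gamma|\xi|^{-|\gamma|}$ uniformly in $n$. By Mikhlin's theorem for functions with values in a Hilbert space \cite[Theorem 6.1.6]{BL}, transferred to the torus, they define bounded operators on $L^p(\T^2;L^2(0,1))$ for $1<p<\infty$.

Split $b=b^1+b^2$, where $-\cL b^1=\dv G$ and $-\cL b^2=f$ are solved mode by mode. We obtain
$$\|\nabla b^1\|_{p,2}\lesssim\|G\|_{p,2}\quad(p=2,4),\qquad\|\nabla b^2\|_2+\|\nabla^2b^2\|_2\lesssim\|f\|_2.$$
In addition, $\|\nabla b^2\|_2^2\lesssim\|\nabla b\|_2^2+\|G\|_2^2\lesssim\min(g,\sqrt Y+\beta)$. Thus \eqref{GN} and \eqref{Gf} yield
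\begin{equation}\label{nablab}
\|\nabla b\|_{4,2}^4\lesssim\beta^2g+\min(g,\sqrt Y+\beta)\,(Y+\beta g)\lesssim g\,(Y+\beta^2).
\end{equation}
The last inequality of \eqref{GN} now gives
$$\beta^2\lesssim\|b\|_4^2\Bigl(\|b\|_4^2+\sqrt{g(Y+\beta^2)}\Bigr).$$
Using $\|b\|_4\leq C$ and $g\lesssim Y$, we get $\beta^2\lesssim Y+\beta\sqrt Y$, that is, $\beta^2\lesssim Y$. Using then $\|b\|_4^2\lesssim\sqrt g$, we get $\beta^2\lesssim g\sqrt Y$. This proves \eqref{beta}.

Taking the divergence and the curl of \eqref{equ}, we find
\begin{equation}\label{flux}
\begin{aligned}
F&=\Delta^{-1}\dv\bigl(\rho\dot u+\dv(\rho R)\bigr),\qquad\sigma\theta=F+P-\langle P\rangle,\\
\mu\omega&=\Delta^{-1}{\rm curl}\bigl(\rho\dot u+\dv(\rho R)\bigr).
\end{aligned}
\end{equation}
As $H^1(\T^2)\subset BMO$, the $BMO$ norms of $F$, $\omega$ and $\sigma\theta$ are at most $C(1+\|\dot u\|_2+\beta)$. Since $\nabla u$ is obtained from $(\theta,\omega)$ by multipliers of degree zero, \eqref{FBMO} follows. Finally, \eqref{BMO} gives
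$$\|\nabla u\|_4^4\lesssim gY,\qquad\nu\|\theta\|_4^4\lesssim\|\theta\|_2^2\|\theta\|_{BMO}\|\Pi\|_{BMO}\lesssim gY.$$
Together with \eqref{nablab} and \eqref{E2}, this is \eqref{Dv4}.
\end{proof}

\section{Estimates for the material derivative}\label{s:material}

This section contains the central estimate. Put
$$\cH:=\|D\dot v\|_2^2+\nu\|\dot\theta\|_2^2.$$
Integrating \eqref{eqv} shows that $\int\rho\dot v=0$. By Poincar\'e's inequality and \eqref{GN},
\begin{equation}\label{dotv}
\|\dot v\|_{H^1}^2\lesssim\cH,\qquad\|\dot v\|_{4,2}^2\lesssim\|\dot v\|_2\sqrt\cH.
\end{equation}
Equation \eqref{eqv} also shows that $Y$ is continuous in time, and that
\begin{equation}\label{Y0}
Y(0)\lesssim1+\nu^2\|\nabla\dv\bar v_0\|_2^2.
\end{equation}

\begin{prop}\label{p:Hoff}
For all $s\in[0,T]$,
$$\sup_{[s,T]}Y+\int_s^T\cH\,dt\lesssim Y(s).$$
\end{prop}

\begin{proof}
Let $\cD f:=f_t+\partial_j(u_jf)=\dot f+\theta f$. Direct computation gives
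\begin{equation}\label{comm}
\begin{gathered}
\cD(\rho f)=\rho\dot f,\qquad\cD\partial_z=\partial_z\cD,\qquad(\partial_jf)^{\textstyle\cdot}=\partial_j\dot f-\partial_ju_k\,\partial_kf,\\
\cD\,\partial_jS_j=\partial_j\bigl(\cD S_j-S_k\,\partial_ku_j\bigr).
\end{gathered}
\end{equation}
We apply $\cD$ to \eqref{eqv} and test with $\dot v$. This is legitimate for strong solutions. Indeed, \eqref{eqv} has the form $\rho\dot v=\partial_jS_j+\partial_zS_3$, where the fluxes belong to $L^\infty(0,T;H^1)\cap H^1(0,T;L^2)$ and $S_3=\kappa v_z-\rho B\cdot\nabla v$ vanishes at $z=0,1$. So the differentiated equation holds in $L^2(0,T;(H^1)')$ with no boundary term, while $\dot v\in L^2(0,T;H^1)$. The term $\cD(\rho\dot v)$ contributes $\frac12\frac d{dt}\int\rho|\dot v|^2$. We estimate the other terms in turn, writing duality pairings as integrals.

\smallbreak\noindent\emph{Viscosity and pressure.}
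By \eqref{comm}, $\cD\cL v-\cL\dot v$ is the three-dimensional divergence of a tensor bounded by $C|\nabla u||Dv|$. Since $\cD P=(P-\rho P')\theta$, the term $\cD\nabla P$ is the divergence of a tensor bounded by $C|\nabla u|$. Hence, by \eqref{Dv4},
$$\int\cD(\nabla P-\cL v)\cdot\dot v\geq\min(\mu,\kappa)\|D\dot v\|_2^2-C\sqrt{gY\cH}.$$

\noindent\emph{Volume viscosity.}
Let $J:=\det\nabla u=\frac12Q(u,u)$. From $(\nabla u)^{\textstyle\cdot}=\nabla\dot u-(\nabla u)^2$ and the Cayley--Hamilton identity we obtain
\begin{equation}\label{J}
\dv\dot u=\dot\theta+\theta^2-2J,\qquad\cD J=Q(u,\dot u).
\end{equation}
Also, $\int\dot\Pi J=\frac d{dt}\int\Pi J-\int\Pi\,\cD J$. Since $\Pi$ does not depend on $z$, it follows that
\begin{align*}
-\int\cD\nabla\Pi\cdot\dot v&=\int\dot\Pi\,\dv\dot u+\int\Pi\,Q(u,\dot u)\\
&=\nu\|\dot\theta\|_2^2-2\frac d{dt}\int\Pi J+\nu\int\dot\theta\,\theta^2+3\int\Pi\,Q(u,\dot u).
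\end{align*}
The last two terms are bounded by $C\sqrt{gY\cH}$, by \eqref{Dv4}, \eqref{BMO} and \eqref{FBMO}.

\smallbreak\noindent\emph{Convection.}
Set $B^*:=\dot B-B\cdot\nabla u$ and $b^*:=\partial_zB^*=\dot b-b\cdot\nabla u$. Note that $B^*$ vanishes at $z=0,1$. By \eqref{comm},
\begin{align*}
\cD(\rho B\cdot\nabla v)&=\rho B^*\cdot\nabla v+\rho B\cdot\nabla\dot v,\\
\cD(\rho B_jv_z)-\rho B_kv_z\,\partial_ku_j&=\rho B_j^*v_z+\rho B_j\dot v_z.
\end{align*}
In other words,
\begin{equation}\label{Lie}
\cD\,\cN(B,v)=\cN(B^*,v)+\cN(B,\dot v).
\end{equation}
The second term is orthogonal to $\dot v$. For the first,
$$\int\cN(B^*,v)\cdot\dot v=\int\rho\,(b^*\cdot\nabla v+B^*\cdot\nabla b_z)\cdot\dot v+\int\rho\,b_z\cdot(B^*\cdot\nabla\dot v).$$
No derivative of $\rho$ appears. As $\|B^*\|_{4,\infty}\leq\|b^*\|_{4,2}$, inequality \eqref{E2} bounds this expression by
$$C\|b^*\|_{4,2}\bigl(\sqrt g\,\|\dot v\|_{4,2}+g^{1/4}\sqrt\cH\bigr)\leq\varepsilon\cH+C_\varepsilon\sqrt g\,\bigl(\|b^*\|_{4,2}^2+\|\dot v\|_{4,2}^2\bigr).$$
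Moreover, by \eqref{dotv} and Proposition \ref{p:elliptic},
$$\|b^*\|_{4,2}^2+\|\dot v\|_{4,2}^2\lesssim\sqrt{Y\cH}+\beta\|\nabla u\|_4^2\lesssim\sqrt{Y\cH}+\sqrt g\,Y.$$
So the convection term is at most $2\varepsilon\cH+C_\varepsilon gY$.

\smallbreak
Collecting these bounds, we arrive at
$$\frac d{dt}\Bigl(\frac12\int\rho|\dot v|^2-2\int\Pi J\Bigr)+c\cH\leq CgY.$$
On the other hand, $\frac d{dt}\|\nabla v\|_2^2=\int\cD|\nabla v|^2\lesssim\|\nabla v\|_2(\sqrt\cH+\|\nabla v\|_{4,2}^2)$. Since $\|\nabla v\|_2^3\leq\sqrt{gY}$, this gives
$$\frac d{dt}\|\nabla v\|_2^4\lesssim\sqrt{gY\cH}+gY.$$
By \eqref{BMO} and \eqref{FBMO}, $|\int\Pi J|\lesssim\sqrt Y\|\nabla v\|_2^2$. Hence, for a large enough constant $C_1$, the function
$$\mathcal Y:=\frac12\int\rho|\dot v|^2-2\int\Pi J+C_1\bigl(1+\|\nabla v\|_2^4\bigr)$$
is comparable to $Y$. It satisfies $\mathcal Y'+c\cH\leq Cg\mathcal Y$, and we conclude by Gronwall's lemma and \eqref{E1}.
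\end{proof}

The quantity that enters the equation for the density is
$$h:=\|\dot u\|_4+\|\nabla R\|_4.$$
For general data, $Y(0)$ is of order $\nu^2$. The next statement shows that the time integrals of $h$ are nevertheless much smaller than $\nu$.

\begin{prop}\label{p:h}
We have $\int_0^Th^2\,dt\lesssim Y(0)$. If $\nu\geq1$, then also
\begin{equation}\label{h}
\int_0^Th^2\,dt\lesssim\nu^{3/2},\qquad\text{and}\qquad\int_1^Th^2\,dt\lesssim\nu^{3/4}\quad\text{if }T\geq1.
\end{equation}
\end{prop}

\begin{proof}
Proposition \ref{p:elliptic} gives $\|\nabla R\|_4^2\lesssim\beta\|\nabla b\|_{4,2}^2\lesssim gY^{3/4}$. With \eqref{dotv}, we get
\begin{equation}\label{h2}
h^2\lesssim\|\dot v\|_2\sqrt\cH+gY^{3/4}.
\end{equation}
The right-hand side is at most $C(\cH+gY)$, so the first assertion follows from Proposition \ref{p:Hoff}.

Now let $\nu\geq1$. Testing \eqref{ell} with $\dot b$ and using \eqref{Gf} gives $\|\dot b\|_2^2\lesssim\sqrt{g\cH}+\beta g$. Testing \eqref{equ} with $\dot u$ and using \eqref{J} gives
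$$\|\dot u\|_2^2\lesssim(\|R\|_2+\|\omega\|_2)\sqrt\cH+\Bigl|\int FJ\Bigr|+\|F\|_2\bigl(\|\dot\theta\|_2+\|\theta\|_4^2\bigr).$$
Here $\|R\|_2\lesssim\sqrt g$ by \eqref{Poinc}, and so $\|F\|_2\lesssim\|\dot u\|_2+\sqrt g$ by \eqref{flux}. Also $|\int FJ|\lesssim g\sqrt Y$ and $\|\nabla v\|_2^4\leq g\sqrt Y$. Using \eqref{beta} and \eqref{Dv4}, we conclude that
$$Y-1\lesssim\sqrt{g\cH}+g\sqrt Y+\nu^{-1}(\cH+gY).$$
Since $Y(s)\lesssim Y(0)\lesssim\nu^2$, Proposition \ref{p:Hoff} and \eqref{h2} imply, for all $s\in[0,T]$,
$$\int_s^T(Y-1)\,dt\lesssim Y(s)^{1/2},\qquad\int_s^Th^2\,dt\lesssim Y(s)^{3/4}.$$
The choice $s=0$ gives the first part of \eqref{h}. If $T\geq1$, it also provides some $s\in[0,1]$ with $Y(s)\lesssim\nu$. That $s$ gives the second part.
\end{proof}

We can now estimate the gradient of the density. Let $K:=e+\|\nabla\rho\|_4$.

\begin{prop}\label{p:K}
We have $\|F\|_\infty\lesssim h+\beta\log K$, and
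\begin{equation}\label{K}
\max\Bigl(\|\nabla u\|_\infty,\ \frac d{dt}\log K\Bigr)\lesssim h+(\beta+\sigma^{-1})\log K.
\end{equation}
\end{prop}

\begin{proof}
We have $\|\nabla(\rho R)\|_4\lesssim h+\beta K$. Inequality \eqref{log2} with $\Lambda=K$ thus gives
$$\|S(\rho R)\|_\infty\lesssim h+\beta\log K,\qquad\|SP\|_\infty\lesssim\log K.$$
Also $\|S\nabla\Delta^{-1}(\rho\dot u)\|_\infty\lesssim h$ by Sobolev embedding. The bounds for $F$ and $\nabla u$ follow from \eqref{flux}. The same formulas give $\sigma\|\nabla\theta\|_4\lesssim h+(1+\beta)K$. It remains to use the inequality $K'\lesssim\|\nabla u\|_\infty K+\|\nabla\theta\|_4$, obtained by differentiating \eqref{mass}.
\end{proof}

\section{Local solvability and continuation}\label{s:local}

Here we prove Theorem \ref{th:crit}. Local existence in this class is due to Liu and Titi \cite{LT-loc} for $\nu=0$ and $P=\rho^\gamma$. We give a proof that covers \eqref{CPE}. Write the momentum equation as
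\begin{equation}\label{Phi}
\rho v_t-\cL_\nu v=-\Phi(\rho,v),
\end{equation}
where
$$\cL_\nu v:=\cL v+\nu\nabla\dv\bar v,\qquad\Phi(\rho,v):=\rho v\cdot\nabla v-Wv_z+\nabla P(\rho),\qquad W:=\dv(\rho B).$$
If $v_z|_{z=0,1}=0$, then Fourier expansion gives, uniformly in $\nu\geq0$,
\begin{equation}\label{ellreg}
\|v\|_{H^{k+2}}\leq C\bigl(\|\cL_\nu v\|_{H^k}+\|v\|_2\bigr),\qquad k=0,1.
\end{equation}
We also recall that for $u\in L^1(0,T;H^3(\T^2))$, the first equation of \eqref{mass} has a unique solution $\rho\in C([0,T];H^2)$, which is positive and satisfies
\begin{equation}\label{rhoH2}
\frac d{dt}\|\rho\|_{H^2}\leq C\|\nabla u\|_\infty\|\rho\|_{H^2}+C\bigl(\|\rho\|_\infty+\|\nabla\rho\|_4\bigr)\|u\|_{H^3}.
\end{equation}
We say that $(\rho,v)$ has \emph{size $N$} if $N^{-1}\leq\rho\leq N$ and $\|\nabla\rho\|_4+\|v\|_{H^2}\leq N$. Given two such pairs, we write $\delta f=f_1-f_2$.

\begin{lem}\label{l:Phi}
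For pairs of size $N$, and with $Z:=e+\|\rho\|_{H^2}$,
\begin{gather}
\|\Phi(\rho,v)\|_{H^1}\leq C_N\bigl(\|v\|_{H^3}^{1/2}+Z\sqrt{\log Z}\bigr),\label{Phi1}\\
\|\delta\Phi\|_{(H^1)'}\leq C_N\bigl(1+\|v_1\|_{H^3}^{1/2}\bigr)\bigl(\|\delta\rho\|_2+\|\delta v\|_2\bigr)+C_N\|\delta v\|_{4,2}.\label{Phi2}
\end{gather}
\end{lem}

\begin{proof}
The norms $\|v\|_\infty$, $\|Dv\|_4$, $\|Dv\|_{8,2}$, $\|W\|_{4,\infty}$ and $\|W_z\|_4$ are at most $C_N$. By \eqref{GN} and \eqref{log1}, for $\Lambda\geq e$,
\begin{equation}\label{vz}
\|D^2v\|_{4,2}\leq C_N\|v\|_{H^3}^{1/2},\qquad\|v_z\|_{\infty,2}\leq C_N\bigl(\sqrt{\log\Lambda}+\Lambda^{-1}\|v\|_{H^3}^{1/2}\bigr).
\end{equation}
H\"older's inequality gives
$$\|\rho v\cdot\nabla v\|_{H^1}+\|\nabla P\|_{H^1}+\|Wv_z\|_2+\|W_zv_z\|_2\leq C_NZ,$$
and $\|W\,Dv_z\|_2\leq\|W\|_{4,\infty}\|D^2v\|_{4,2}$. The only remaining term is $\nabla W\otimes v_z$. Its $L^2$ norm is at most $C_N$ times
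$$\|\nabla^2\rho\|_2\|v_z\|_{\infty,2}+\|\nabla\rho\|_4\|Dv\|_{8,2}^2+\|D^2v\|_{4,2}\|v_z\|_{4,2}.$$
Taking $\Lambda=Z$ in \eqref{vz} proves \eqref{Phi1}.

For $\psi\in H^1(\Omega)$, integration by parts gives
\begin{align*}
\int\delta\Phi\cdot\psi={}&\int(\delta(\rho v)\cdot\nabla v_1)\cdot\psi+\int\delta(\rho B)\cdot\nabla(\partial_zv_1\cdot\psi)-\int\delta P\,\dv\psi\\
&-\int\delta v\cdot\bigl(\rho_2v_2\cdot\nabla\psi-W_2\psi_z+\dv(\rho_2\bar v_2)\psi\bigr).
\end{align*}
We have
\begin{gather*}
\|\delta(\rho v)\|_2+\|\delta(\rho B)\|_{2,\infty}+\|\delta P\|_2\leq C_N(\|\delta\rho\|_2+\|\delta v\|_2),\\
\|\nabla(\partial_zv_1\cdot\psi)\|_{2,1}\leq\|D^2v_1\|_{4,2}\|\psi\|_{4,2}+\|\partial_zv_1\|_{\infty,2}\|\nabla\psi\|_2.
\end{gather*}
The term with $W_2$ is at most $\|\delta v\|_{4,2}\|W_2\|_{4,\infty}\|\psi_z\|_2$. Now \eqref{Phi2} follows from \eqref{vz} with $\Lambda=e$.
\end{proof}

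We deduce a stability inequality. Let $(\rho_i,v_i)$, $i=1,2$, have size $N$ and the regularity of strong solutions. Suppose that they satisfy \eqref{mass} and
$$\rho_i\partial_tv_i-\cL v_i-\nabla\Pi_i=-\Phi(\rho_i,v_i)$$
for some functions $\Pi_i(t,x)$. Then
\begin{equation}\label{diff}
\begin{aligned}
\partial_t\delta\rho+\dv(\delta\rho\,\bar v_1)&=-\dv(\rho_2\,\delta\bar v),\\
\rho_1\partial_t\delta v-\cL\,\delta v-\nabla\delta\Pi&=-\delta\Phi-\delta\rho\,\partial_tv_2.
\end{aligned}
\end{equation}
We test these equations with $\delta\rho$ and $\delta v$. Besides \eqref{Phi2} and \eqref{GN}, we use
\begin{gather*}
\|\dv(\rho_2\delta\bar v)\|_2\leq C_N\|\delta v\|_{H^1},\qquad\int|\partial_t\rho_1||\delta v|^2\leq C_N\|\delta v\|_{4,2}^2,\\
\|\delta\rho\,\partial_tv_2\|_{(H^1)'}\leq C\|\delta\rho\|_2\|\partial_tv_2\|_{H^1}.
\end{gather*}
For $\mathcal E:=\|\delta\rho\|_2^2+\int\rho_1|\delta v|^2$, this gives
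\begin{equation}\label{stab}
\mathcal E'+c\|D\delta v\|_2^2+2\int\delta\Pi\,\dv\delta\bar v\leq C_N\bigl(1+\|v_1\|_{H^3}+\|\partial_tv_2\|_{H^1}^2\bigr)\mathcal E.
\end{equation}

\begin{prop}\label{p:local}
For every $\nu\geq0$, System \eqref{CPE} with data \eqref{data} has a unique strong solution on some interval $[0,T]$. The time $T>0$ depends only on the coefficients, on $P$, and on upper bounds for $\|\rho_0^{-1}\|_\infty$, $\|\rho_0\|_{H^2}$ and $\|v_0\|_{H^2}$.
\end{prop}

\begin{proof}
Uniqueness follows from \eqref{stab} with $\Pi_i=\nu\dv\bar v_i$. In the proof of existence, constants may depend on $\nu$.

Fix $N_0$ such that $2/N_0\leq\rho_0\leq N_0/2$ and $\|\rho_0\|_{H^2}\leq N_0/2$. Let $T\leq1$, and let $\rho(t,x)$ satisfy
\begin{equation}\label{N0}
N_0^{-1}\leq\rho\leq N_0,\qquad\|\rho(t)\|_{H^2}\leq N_0.
\end{equation}
Consider the linear problem $\rho V_t-\cL_\nu V=f$, $V(0)=v_0$, with $f\in L^2(0,T;H^1)$. Let $a$ be the bilinear form of $-\cL_\nu$ on $H^1(\Omega)$. As $\rho$ does not depend on $z$,
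$$a(m/\rho,m)\geq c\|Dm\|_2^2-C\|\nabla\rho\|_4\|m\|_{4,2}\|\nabla m\|_2\geq\tfrac c2\|m\|_{H^1}^2-C\|m\|_2^2.$$
By J.-L. Lions' theorem on coercive evolution problems, there is a unique $m\in C([0,T];L^2)\cap L^2(0,T;H^1)$ such that
$$\frac d{dt}\int m\cdot\psi+a\bigl((m+f)/\rho,\psi\bigr)=0\quad\text{for all }\psi\in H^1,\qquad m(0)=\cL_\nu v_0.$$
The function $V:=v_0+\int_0^t(m+f)/\rho\,dt'$ satisfies $a(V,\psi)=-\int m\cdot\psi$. So $\cL_\nu V=m$ with the Neumann condition, and $V$ solves the linear problem. By \eqref{ellreg},
$$\|V\|_{E_T}\leq C_0\bigl(\|v_0\|_{H^2}+\|f\|_{L^2(0,T;H^1)}\bigr),$$
with $C_0$ independent of $T\leq1$.

Let $\mathcal B$ be the closed ball of $E_T$ of radius $C_0(\|v_0\|_{H^2}+1)$. By weak compactness, it is complete for the norm of $X_T:=L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$. Given $v\in\mathcal B$, solve the first equation of \eqref{mass} with $u=\bar v$, and then the linear problem with $f=-\Phi(\rho,v)$. Since $\int_0^T\|v\|_{H^3}\,dt\leq C\sqrt T$, the bounds \eqref{N0} hold for small $T$. By \eqref{Phi1}, $\|f\|_{L^2(0,T;H^1)}\leq CT^{1/4}\leq1$. Thus $v\mapsto V$ maps $\mathcal B$ into itself.

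For two elements of $\mathcal B$, the first equation of \eqref{diff} gives $\sup_t\|\delta\rho\|_2\leq C\sqrt T\|\delta v\|_{X_T}$. Moreover,
$$\rho_1\partial_t\delta V-\cL_\nu\delta V=-\delta\Phi-\delta\rho\,\partial_tV_2.$$
By \eqref{Phi2} and \eqref{GN}, the right-hand side has norm at most $CT^{1/4}\|\delta v\|_{X_T}$ in $L^2(0,T;(H^1)')$. Testing with $\delta V$ yields $\|\delta V\|_{X_T}\leq CT^{1/4}\|\delta v\|_{X_T}$. For small $T$ the map is a contraction, and its fixed point is a strong solution.
\end{proof}

\begin{prop}\label{p:cont}
Let a strong solution satisfy \eqref{range} on $[0,T]$. Then
$$\sup_{[0,T]}\|\rho\|_{H^2}+\|v\|_{E_T}\leq C_*,$$
where $C_*$ depends only on the parameters listed after \eqref{range} and on upper bounds for $T$ and $Y(0)$.
\end{prop}

\begin{proof}
By the results of Sections \ref{s:elliptic} and \ref{s:material}, the quantities $Y$, $g$, $\beta$, $\|Dv\|_{4,2}$ and $\int_0^T(\cH+h^2)\,dt$ are at most $C_*$. By \eqref{K}, so are $K$ and $\int_0^T\|\nabla u\|_\infty\,dt$. The second form of $\cN$ in \eqref{N} gives
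$$\|\cN(B,v)\|_2\lesssim\sqrt{\beta g}+\bigl(\|\nabla b\|_{4,2}+K\sqrt\beta\bigr)\|b_z\|_{4,2}\leq C_*.$$
Hence $\|v\|_{H^2}\leq C_*$ by \eqref{eqv} and \eqref{ellreg}, and $(\rho,v)$ has size $C_*$.

Next, $\|\rho v_t\|_{H^1}\leq C_*\|v_t\|_{H^1}\leq C_*(1+\sqrt\cH)$. Combining \eqref{Phi}, \eqref{ellreg} and \eqref{Phi1}, and absorbing $\|v\|_{H^3}^{1/2}$, we get
$$\|v\|_{H^3}\leq C_*\bigl(\sqrt\cH+Z\sqrt{\log Z}\bigr).$$
Then \eqref{rhoH2} gives $(\log Z)'\leq C_*(\|\nabla u\|_\infty+\sqrt\cH+\log Z)$. So $Z\leq C_*$, and the bound on $v$ in $L^2(0,T;H^3)$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:crit}]
Proposition \ref{p:local} gives the maximal solution. Suppose that $T^*<\infty$ and that \eqref{range} holds on $[0,T^*)$. By Proposition \ref{p:cont}, $(\rho,v)$ is bounded in $H^2$ on $[0,T^*)$. Applying Proposition \ref{p:local} at a time close to $T^*$ extends the solution beyond $T^*$, a contradiction.
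\end{proof}

\section{Closing the bounds on the density}

We now prove Theorem \ref{th:global}. Put
$$\rho_-:=\min\rho_0,\qquad\rho_+:=\max\rho_0,\qquad\rho_*:=\rho_-/2,\qquad\rho^*:=2\rho_+.$$
Let $\nu\geq e$, and let $T<T^*$ be such that \eqref{range} holds on $[0,T]$. We show that \eqref{range} then improves, provided $\nu$ exceeds a threshold independent of $T$. Constants are again independent of $\nu$ and $T$.

\subsubsection*{Step 1. Decay of the baroclinic stress}
We have $\beta=\|{\rm tr}R\|_\infty$, and $\|{\rm tr}R\|_{H^1}\lesssim\sqrt M$ by \eqref{Poinc}. Inequality \eqref{log1} with $\Lambda=\nu e^t$ gives
$$\beta\lesssim\sqrt{(t+\log\nu)M}+\nu^{-1}e^{-t}h.$$
By the Cauchy--Schwarz inequality, \eqref{E1} and \eqref{h},
\begin{equation}\label{intbeta}
\int_0^Te^{\alpha t}\beta\,dt\lesssim\sqrt{\log\nu}+\nu^{-1/4}\lesssim\sqrt{\log\nu}.
\end{equation}

\subsubsection*{Step 2. Growth of the density gradient}
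We apply Gronwall's lemma to \eqref{K}. By \eqref{h} and \eqref{intbeta},
$$\log K(t)\lesssim\nu^{3/4}(1+\sqrt t\,)\exp\bigl(C\sqrt{\log\nu}+Ct/\nu\bigr).$$
We require $\nu$ to be so large that $C/\nu\leq\alpha/2$. Since $\exp(C\sqrt{\log\nu})\lesssim\nu^{1/20}$, we obtain $\log K(t)\lesssim\nu^{4/5}e^{\alpha t}$. Therefore
\begin{equation}\label{betaK}
\int_0^T\beta\log K\,dt\lesssim\nu^{4/5}\sqrt{\log\nu}\lesssim\nu^{5/6}.
\end{equation}

\subsubsection*{Step 3. The effective flux}
Let $p_*:=\min_{[\rho_*,\rho^*]}P'>0$ and $\eta:=p_*\rho_-/3$. By Proposition \ref{p:K},
$$(\|F\|_\infty-\eta)_+\lesssim\beta\log K+\min(h,h^2).$$
We use $h$ for $t\leq1$ and $h^2$ for $t\geq1$. From \eqref{h} and \eqref{betaK} we get
\begin{equation}\label{intF}
\int_0^T(\|F\|_\infty-\eta)_+\,dt\lesssim\nu^{5/6}.
\end{equation}

\subsubsection*{Step 4. Pointwise bounds on the density}
Let $X$ be the flow of $u$. By \eqref{mass} and the definition of $F$,
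$$\sigma\frac d{dt}\log\rho(t,X(t,y))=-\bigl(F+P(\rho)-\langle P(\rho)\rangle\bigr)(t,X(t,y)).$$
The map $t\mapsto\log\rho(t,X(t,\cdot))$ belongs to $H^1(0,T;C(\T^2))$. Hence $r(t):=\max_x\rho(t,x)$ is absolutely continuous, and for almost every $t$,
$$\sigma(\log r)'\leq\|F\|_\infty-\bigl(P(r)-\langle P(\rho)\rangle\bigr).$$
By conservation of mass, $P(r)-\langle P(\rho)\rangle\geq p_*(r-\langle\rho_0\rangle)$. This is at least $\eta$ whenever $r\geq\frac32\rho_+$. Integrating from the last time at which $r=\frac32\rho_+$ and using \eqref{intF}, we find $r\leq\frac32\rho_+\exp(C\nu^{-1/6})$.

Likewise, $\langle P(\rho)\rangle-P(\min\rho)\geq\eta$ whenever $\min\rho\leq\frac23\rho_-$, and the same argument applies to the minimum. Thus
\begin{equation}\label{improved}
\tfrac23\,\rho_-\,e^{-C\nu^{-1/6}}\leq\rho\leq\tfrac32\,\rho_+\,e^{C\nu^{-1/6}}\qquad\text{on }[0,T]\times\T^2.
\end{equation}

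\subsubsection*{Step 5. Conclusion}
Choose $\nu_0\geq e$ satisfying the requirement of Step 2 and $\exp(C\nu_0^{-1/6})<4/3$. For $\nu\geq\nu_0$, \eqref{improved} is strictly stronger than \eqref{range}. Since $\rho$ is continuous, \eqref{range} holds on the whole of $[0,T^*)$. Theorem \ref{th:crit} then gives $T^*=\infty$. This proves Theorem \ref{th:global}.\qed

\section{The limit of infinite volume viscosity}

It remains to prove Theorem \ref{th:limit}. Since $\dv\bar v_0=0$, \eqref{Y0} gives $Y(0)\leq C$. Fix $T>0$. By Theorem \ref{th:global} and Proposition \ref{p:cont}, the family $(\rho_\nu,v_\nu)_{\nu\geq\nu_0}$ is bounded in $L^\infty(0,T;H^2)\times E_T$, and $\rho_\nu$ is bounded away from zero.

The functions $\Pi_\nu=\nu\dv\bar v_\nu$ have zero mean. By \eqref{FBMO} and Proposition \ref{p:Hoff}, $\|\Pi_\nu\|_2\leq C$. By \eqref{Phi} and \eqref{Phi1}, they are also bounded in $L^2(0,T;H^2)$. For $\nu,\nu'\geq\nu_0$,
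$$\int(\Pi_\nu-\Pi_{\nu'})\dv(\bar v_\nu-\bar v_{\nu'})\geq-\Bigl(\frac1\nu+\frac1{\nu'}\Bigr)\|\Pi_\nu\|_2\|\Pi_{\nu'}\|_2.$$
Hence \eqref{stab} and Gronwall's lemma yield
\begin{equation}\label{Cauchy}
\sup_{[0,T]}\|\rho_\nu-\rho_{\nu'}\|_2^2+\|v_\nu-v_{\nu'}\|_{X_T}^2\leq C_T\Bigl(\frac1\nu+\frac1{\nu'}\Bigr).
\end{equation}
So $(\rho_\nu,v_\nu)$ converges in these norms to some pair $(\rho,v)$, which inherits the uniform bounds. In particular $v\in E_T$ and $\rho\geq\rho_*$. As $\dv\bar v_\nu=\Pi_\nu/\nu$, we have $\dv\bar v=0$. Equation \eqref{mass} passes to the limit, and so $\rho\in C([0,T];H^2)$.

By \eqref{Phi2}, $\Phi(\rho_\nu,v_\nu)\to\Phi(\rho,v)$ in $L^2(0,T;(H^1)')$. Along a subsequence, $\partial_tv_\nu\rightharpoonup v_t$ in $L^2(0,T;H^1)$ and $\Pi_\nu\rightharpoonup\Pi$ in $L^2(0,T;H^2)$. Thus $(\rho,v)$ is a strong solution of \eqref{IPE} on $[0,T]$, with $q=P(\rho)-\Pi$.

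For two strong solutions of \eqref{IPE}, \eqref{stab} applies with $\Pi_i=P(\rho_i)-q_i$, and the term containing $\delta\Pi$ vanishes. This proves uniqueness. Since $T$ is arbitrary, the solution is global. Letting $\nu'\to\infty$ in \eqref{Cauchy} gives the stated rate.\qed

\begin{thebibliography}{99}

\bibitem{BKM} J.T. Beale, T. Kato and A. Majda, Remarks on the breakdown of smooth solutions for the 3-D Euler equations, \emph{Comm. Math. Phys.} 94 (1984).

\bibitem{BL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation Spaces. An Introduction}, Springer, 1976.

\bibitem{BW} H. Brezis and S. Wainger, A note on limiting cases of Sobolev embeddings and convolution inequalities, \emph{Comm. Partial Differential Equations} 5 (1980).

\bibitem{CT} C. Cao and E.S. Titi, Global well-posedness of the three-dimensional viscous primitive equations of large scale ocean and atmosphere dynamics, \emph{Ann. of Math.} 166 (2007).

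\bibitem{CLMS} R. Coifman, P.-L. Lions, Y. Meyer and S. Semmes, Compensated compactness and Hardy spaces, \emph{J. Math. Pures Appl.} 72 (1993).

\bibitem{DM-Adv} R. Danchin and P.B. Mucha, Compressible Navier--Stokes system: large solutions and incompressible limit, \emph{Adv. Math.} 320 (2017).

\bibitem{DM-Tun} R. Danchin and P.B. Mucha, From compressible to incompressible inhomogeneous flows in the case of large data, \emph{Tunis. J. Math.} 1 (2019).

\bibitem{DM-rip} R. Danchin and P.B. Mucha, Compressible Navier--Stokes equations with ripped density, \emph{Comm. Pure Appl. Math.} 76 (2023).

\bibitem{De} B. Desjardins, Regularity of weak solutions of the compressible isentropic Navier--Stokes equations, \emph{Comm. Partial Differential Equations} 22 (1997).

\bibitem{EN} M. Ersoy and T. Ngom, Existence of a global weak solution to compressible primitive equations, \emph{C. R. Math. Acad. Sci. Paris} 350 (2012).

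\bibitem{CPE2D} \emph{Global strong well-posedness for large data of the 2D compressible primitive equations}, preprint, arXiv:2612.08433.

\bibitem{HIRZ} M. Hieber, Y. Iida, A. Roy and T. Z\"ochling, The Lagrangian approach to the compressible primitive equations, arXiv:2502.03630.

\bibitem{Ho} D. Hoff, Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data, \emph{J. Differential Equations} 120 (1995).

\bibitem{HL} X. Huang and J. Li, Existence and blowup behavior of global strong solutions to the two-dimensional barotropic compressible Navier--Stokes system with vacuum and large initial data, \emph{J. Math. Pures Appl.} 106 (2016).

\bibitem{Ko} G.M. Kobelkov, Existence of a solution `in the large' for the 3D large-scale ocean dynamics equations, \emph{C. R. Math. Acad. Sci. Paris} 343 (2006).

\bibitem{KZ} I. Kukavica and M. Ziane, On the regularity of the primitive equations of the ocean, \emph{Nonlinearity} 20 (2007).

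\bibitem{LTW} J.-L. Lions, R. Temam and S. Wang, New formulations of the primitive equations of atmosphere and applications, \emph{Nonlinearity} 5 (1992).

\bibitem{LT-weak} X. Liu and E.S. Titi, Global existence of weak solutions to the compressible primitive equations of atmospheric dynamics with degenerate viscosities, \emph{SIAM J. Math. Anal.} 51 (2019).

\bibitem{LT-Mach} X. Liu and E.S. Titi, Zero Mach number limit of the compressible primitive equations: well-prepared initial data, \emph{Arch. Ration. Mech. Anal.} 238 (2020).

\bibitem{LT-loc} X. Liu and E.S. Titi, Local well-posedness of strong solutions to the three-dimensional compressible primitive equations, \emph{Arch. Ration. Mech. Anal.} 241 (2021).

\bibitem{WRF} W.C. Skamarock et al., \emph{A Description of the Advanced Research WRF Model Version 4}, NCAR Technical Note, 2019.

\bibitem{SZ} Y. Sun and Z. Zhang, A blow-up criterion of strong solutions to the 2D compressible Navier--Stokes equations, \emph{Sci. China Math.} 54 (2011).

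\bibitem{VK} V.A. Vaigant and A.V. Kazhikhov, On existence of global solutions to the two-dimensional Navier--Stokes equations for a compressible viscous fluid, \emph{Siberian Math. J.} 36 (1995).

\bibitem{WDJ} F. Wang, C. Dou and Q. Jiu, Global weak solutions to 3D compressible primitive equations with density-dependent viscosity, arXiv:1712.04180.

\bibitem{Zo} T. Z\"ochling, Global strong well-posedness of the heat-conducting, compressible primitive equations, arXiv:2602.21348.

\end{thebibliography}
\end{document}
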